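# Exact phase diagram and speed limit of the Mpemba effect in a single well potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Mpemba effect, the hotter of two systems quenched into the same bath is the first to approach equilibrium. A Brownian particle in a single well is known to show the effect, and recent work attributes it to confining walls. For the piecewise linear well we derive necessary and sufficient conditions for the direct, inverse and strong effects. For an arbitrary single well on an interval we prove that the strong effect raises the relaxation rate by a factor less than 9, and that this constant is optimal. We also prove that the strong effect requires the two arms of the well to exchange steepness. It does not require a wall: any finite set of temperatures is exactly the set of strong Mpemba temperatures of some nearly harmonic well on the whole line. All results hold at arbitrary bath temperature.

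---

A system that starts farther from the temperature of a bath can overtake one that starts closer. This is the Mpemba effect, named after an observation on freezing water [1]. It has since been found in granular gases [2], spin glasses [3], open quantum systems [4] and trapped colloids [5,6]. For Markovian dynamics it is governed by the overlap of the initial state with the slowest relaxation mode [7]. When the overlap vanishes, the relaxation rate itself increases, and the effect is called strong [8].

Early explanations relied on metastable minima [5,7]. Walker and Vucelja found the effect without a barrier in a piecewise constant potential [9], and Biswas and Rajesh found it in a piecewise linear single well [10]. The latter solved the spectral problem and charted the effect for three values of the width asymmetry, without an analytic criterion for the phase boundaries. The broadest classification so far is due to Liu *et al.* [11,12]. Using a cold-bath analysis and numerics, mainly for polynomial potentials, they concluded that a single well needs both asymmetry and a hard or soft wall. They traced the effect to a reversal, with increasing energy, of the side on which the potential is softer, and proposed landscapes with several Mpemba temperatures. Other recent work gives a rule of thumb based on equilibrium moments [13] and excludes the effect in a single well at weak damping [14]. These studies leave open how large the speed-up in a single well can be, and which conditions survive at a general bath temperature.

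In this paper we prove four results. We (i) solve the phase diagram of the model of Ref. [10] for all parameters, (ii) give a necessary condition for the strong effect that can be read off the potential, (iii) find the largest speed-up that a single well allows, and (iv) show that walls are not needed. Complete derivations are in the Supplemental Information (SI) below.

We consider an overdamped particle with uniform mobility, in units where the mobility and the bath temperature equal one. Its density obeys

$$\partial_t p=\partial_x(U'p)+\partial_x^2p, \tag{1}$$

with reflecting walls at $x=-L_\ell$ and $x=L_r$. By a single well we mean a non-constant Lipschitz potential with $U(0)=0$ that is non-increasing on the left arm $[-L_\ell,0]$ and non-decreasing on the right arm $[0,L_r]$. Its values at the walls are $U_\ell$ and $U_r$. Changing the bath temperature amounts to rescaling $U$ and time.

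The particle starts in $P_\beta=e^{-\beta U}/Z(\beta)$, where $\beta=1/T$. The relaxation rates $0=\lambda_1<\lambda_2<\cdots$ and the modes $f_n$ solve [15]

$$f_n''-U'f_n'=-\lambda_nf_n,\qquad f_n'(-L_\ell)=f_n'(L_r)=0. \tag{2}$$

With the $f_n$ orthonormal with respect to $P_1$,

$$p(x,t)=P_1(x)\Big[1+\sum_{n\ge2}a_n(\beta)f_n(x)e^{-\lambda_nt}\Big],\qquad a_n(\beta)=\int f_nP_\beta\,dx. \tag{3}$$

We write $f=f_2$ for the slow mode and take it to be increasing. Its normalization plays no role below.

We use the standard late-time definitions [7,8,10]. The direct effect occurs if $|a_2|$ is non-monotonic for $0<\beta<1$, and the inverse effect if it is non-monotonic for $\beta>1$. A temperature $T\neq1$ is a strong Mpemba temperature if $a_2$ vanishes there without vanishing identically. Its speed-up $S$ is the asymptotic decay rate of $\int|p-P_1|\,dx$ divided by $\lambda_2$.

Our starting point is an identity. Multiplying Eq. (2) by $e^{-\beta U}$ and integrating by parts gives

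$$\lambda_2Z(\beta)\,a_2(\beta)=(1-\beta)B(\beta),\qquad B(\beta)=\int U'f'e^{-\beta U}dx. \tag{4}$$

It separates the trivial zero at $\beta=1$ from the strong Mpemba temperatures, which are zeros of $B$.

We begin with the well of Ref. [10]. Its arms are linear, with slopes of magnitude $k_i=U_i/L_i>0$ for $i=\ell,r$, and $\alpha=L_r/L_\ell$. Define the following quantities, of which $s_i$ and $c_i$ are real even when $q_i$ is imaginary:

$$q_i^2=\frac14-\frac{\lambda_2}{k_i^2},\qquad s_i=\frac{\sinh q_iU_i}{q_i},\qquad c_i=q_i\coth q_iU_i .$$

The rate $\lambda_2$ is the smallest positive root of

$$k_\ell(1+2c_\ell)+k_r(1+2c_r)=0. \tag{5}$$

With $f'(0)=1$, we have $B=I_r-I_\ell$, where

$$I_i(\beta)=\frac{c_i+\frac12-\beta-e^{(1/2-\beta)U_i}/s_i}{\beta(1-\beta)-\lambda_2/k_i^2}, \tag{6}$$

and any singularities are removable. Let $\bar U=(U_\ell+\alpha U_r)/[2(1+\alpha)]$ be the spatial mean of $U$.

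**(i)** *If $U_r/U_\ell$ lies between $1$ and $\alpha$, endpoints included, there is no direct, inverse or strong effect. Otherwise, orient the well so that $U_r>U_\ell$. Then $a_2$ has exactly one turning point on the real $\beta$ axis, and the effects occur as in Table I.*

| Effect | Necessary and sufficient condition |
|---|---|
| direct | $B(1)<0$ and $B'(0)<(1-\bar U)B(0)$ |
| strong direct | $B(1)<0<B(0)$ |
| inverse | $B(1)>0$ |
| strong inverse | $B(1)>0$ and $c_r>-1/2$ |

TABLE I. Phase diagram of the piecewise linear well when $U_r>U_\ell$ and $k_r>k_\ell$.

Thus the higher wall must stand on the steeper arm. This proves the observation in Ref. [10] that equal wall heights give no effect. It also identifies a forbidden wedge in the $U_\ell$–$U_r$ plane that widens as $\alpha$ grows from one, in line with the shrinking Mpemba region reported there. The direct and inverse effects never coexist in this model, and there is at most one strong Mpemba temperature. The criteria cover all temperatures, including turning points too hot to appear in a scan over a finite range.

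We next turn to the strong effect in wells of general shape. Suppose that $U$ is continuously differentiable with $U'\ne0$, except at finitely many points. Let $\rho_i(E)$ be the value of $1/|U'|$ on arm $i$ at energy $E$. We set $\rho_i=0$ for $E>U_i$, so that a wall counts as infinitely steep.

**(ii)** *If $\rho_r-\rho_\ell$ never changes sign, there is no strong effect, direct or inverse, at any bath temperature.*

For the strong effect, this turns the qualitative reversal mechanism of Ref. [12] into a theorem, with no assumption of a cold bath or distant walls.

We now ask how much can be gained when the strong effect does occur. Two things could make $S$ large: a thermal state might cancel several modes at once, or $\lambda_3$ might lie far above $\lambda_2$. A single well permits neither.

**(iii)** *In any single well, $a_2(\beta)$ and $a_3(\beta)$ cannot both vanish for $\beta\ne1$. At every strong Mpemba temperature,*

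$$S=\frac{\lambda_3}{\lambda_2}<9. \tag{7}$$

*The constant is optimal. For every $T\ge35$ and every $S_0<9$, there is a single well made of three linear pieces for which $T$ is a strong Mpemba temperature with $S>S_0$.*

The nearly optimal wells have a narrow trap beside a flat plateau. The trap acts as an absorbing end, so the plateau relaxes like a string with one fixed and one free end, whose first two eigenvalues are in the ratio 9. A long slope on the other side of the trap is used to tune $a_2$ to zero.

For convex wells, an eigenvalue inequality of Ashbaugh and Benguria [16] lowers the bound to $S\le4$. We show that the model of Ref. [10] comes arbitrarily close to 4 at every $T\neq1$. In a double well, by contrast, $\lambda_3/\lambda_2$ can grow exponentially with the barrier height [15]. Within the dynamics (1), a speed-up of 9 or more therefore certifies a barrier.

Finally, we remove the walls and consider wells on the whole line that are close to a harmonic trap.

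**(iv)** *Let $T_1,\dots,T_N$ be distinct positive temperatures different from $1$, and let $0<\delta<1/2$. There is a smooth potential on the line with $|U''-1|<\delta$ everywhere, and $U''=1$ outside a bounded interval, whose strong Mpemba temperatures are exactly $T_1,\dots,T_N$. There are also convex polynomial potentials on the line with a strong Mpemba temperature arbitrarily close to each $T_j$.*

The requirement of a wall in Ref. [12] therefore does not hold in general, even for convex polynomials. A wall is one way to make the arms exchange steepness, and a small smooth ripple is another. Unlike the piecewise linear well, a smooth convex well can show strong direct and strong inverse effects in the same bath.

In summary, we have obtained the complete phase diagram of the piecewise linear well and general limits on the strong Mpemba effect in a single well. Neither metastability nor walls are needed for the effect, and they are not needed for it to recur at any finite number of prescribed temperatures. Metastability is, however, needed to cancel the two slowest modes together or to reach a ninefold speed-up. We have not determined the optimal speed-up of non-convex wells at a fixed temperature $T<35$.

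## Supplemental Information

### S1. Phase and amplitude equations

For $\omega>0$, let $y$ solve $y''-U'y'=-\omega^2y$ with $y<0$ and $y'=0$ at the left wall. The Prüfer substitution $y=-A\cos\theta$, $y'=\omega A\sin\theta$, with $A>0$, gives

$$\theta'=\omega+\tfrac12U'\sin2\theta,\qquad(\ln A)'=U'\sin^2\theta,\qquad\theta(-L_\ell)=0. \tag{S1}$$

We repeatedly use the comparison principle for scalar differential equations. A subsolution that starts at or below a solution stays at or below it, and lies strictly below once its differential inequality has been strict on an interval.

By this principle $\theta(L_r)$ increases strictly with $\omega$. It equals $(n-1)\pi$ at $\omega_n=\sqrt{\lambda_n}$. The phase crosses multiples of $\pi/2$ only upwards. Hence $f_2'>0$ between the walls, and $f_3'$ changes sign exactly once. Equation (S1) also shows that $\lambda_2$ and $f_2$ depend continuously on the parameters of the piecewise linear families used below.

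When the arms are strictly monotonic, let $F_i(E)$ and $v_i(E)$ be the values of $f$ and $f'$ on arm $i$ at energy $E$. Setting $v_i=0$ for $E>U_i$, Eq. (4) becomes

$$B(\beta)=\int_0^\infty[v_r(E)-v_\ell(E)]\,e^{-\beta E}dE. \tag{S2}$$

### S2. Phase diagram of the piecewise linear well

*Explicit solution.* Differentiating Eq. (2) on each arm shows that $\sigma_i(E)=e^{-E/2}v_i(E)$ satisfies $\sigma_i''=q_i^2\sigma_i$. The conditions $\sigma_i(0)=1$ and $\sigma_i(U_i)=0$ give

$$\sigma_i(E)=\frac{\sinh q_i(U_i-E)}{\sinh q_iU_i},\qquad\sigma_i'(0)=-c_i,\qquad\sigma_i'(U_i)=-1/s_i .$$

Evaluating $\lambda_2f=U'f'-f''$ on both sides of the origin yields

$$\lambda_2f(0)=k_r(\tfrac12+c_r)=-k_\ell(\tfrac12+c_\ell). \tag{S3}$$

This is Eq. (5). Conversely, every positive root of Eq. (5) produces an eigenfunction, so $\lambda_2$ is the smallest one. Integrating $I_i=\int_0^{U_i}e^{(1/2-\beta)E}\sigma_i\,dE$ by parts twice gives Eq. (6).

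*Microcanonical average.* Assume $U_r\ge U_\ell$. With $\Omega=\rho_\ell+\rho_r$ the density of states,

$$a_2(\beta)=\frac1{Z(\beta)}\int_0^{U_r}g\,\Omega\,e^{-\beta E}dE,\qquad g=\frac{\rho_\ell F_\ell+\rho_rF_r}{\Omega}.$$

If $U_r>U_\ell$, then $g$ jumps upwards at $U_\ell$, because $F_r>F_\ell$. Beyond that energy $g=F_r$ is strictly increasing.

On $(0,U_\ell)$ we have $F_r'=v_r/k_r$ and $F_\ell'=-v_\ell/k_\ell$. Hence $g'$ has the sign of $R-k_r^2/k_\ell^2$, where $R=\sigma_r/\sigma_\ell$ and $R(0)=1$. The sign of $R'$ is that of $W=\sigma_r'\sigma_\ell-\sigma_\ell'\sigma_r$, which satisfies

$$W'=\lambda_2(k_\ell^{-2}-k_r^{-2})\sigma_\ell\sigma_r,\qquad W(U_\ell)=-\sigma_\ell'(U_\ell)\sigma_r(U_\ell)\ge0. \tag{S4}$$

The last inequality is strict when $U_r>U_\ell$.

*Inside the wedge.* Up to reflection, the wedge is the region $U_r\ge U_\ell$, $k_r\le k_\ell$. Unless the well is symmetric, Eq. (S4) gives $W>0$ on $(0,U_\ell)$. Then $R>1\ge k_r^2/k_\ell^2$, so $g$ is strictly increasing. Consequently $a_2'=-\mathrm{Cov}_\beta(g,E)<0$. Since $a_2(1)=0$, no effect occurs.

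In the symmetric well $a_2\equiv0$. The next mode $f_3$ is even and monotonic in $|x|$, so $a_3$ is strictly monotonic and again there is no effect, as is known [12].

*Outside the wedge.* Now $U_r>U_\ell$ and $k_r>k_\ell$, so $W$ is strictly increasing. Therefore $R$ either increases throughout, or decreases and then increases. It starts below $k_r^2/k_\ell^2$ and diverges at $U_\ell$, so it crosses that level exactly once. It follows that $g$ strictly decreases up to some energy $E_0>0$ and strictly increases after it.

We transfer this shape to $a_2$ by a variation-diminishing argument [17]. Suppose $a_2'(\beta_0)=0$, and put $g_0=a_2(\beta_0)$. Then $g-g_0$ is orthogonal to $1$ and $E$ with weight $\Omega e^{-\beta_0E}$, so it changes sign at least twice. By the shape of $g$, it changes sign exactly twice, at $E_1<E_2$, in the order $+,-,+$. Using the orthogonality again,

$$Z(\beta_0)\,a_2''(\beta_0)=\int(g-g_0)(E-E_1)(E-E_2)\,\Omega\,e^{-\beta_0E}dE>0.$$

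Every critical point is thus a strict minimum, so there is at most one.

As $\beta\to-\infty$, $a_2\to f(L_r)>f(0)$. As $\beta\to+\infty$, $a_2\to f(0)$ from below, because $g<f(0)$ on $(0,E_0)$. Hence a minimum exists, at some real $\beta_*$.

Since $a_2(1)=0$, the possibilities are as follows.

- The inverse effect occurs exactly when $\beta_*>1$, that is, $a_2'(1)<0$. It is strong exactly when also $f(0)>0$.
- The direct effect occurs exactly when $0<\beta_*<1$, that is, $a_2'(0)<0<a_2'(1)$. A zero in $(0,1)$ exists exactly when $a_2'(1)>0$ and $a_2(0)>0$.

By Eq. (4), $a_2(0)$ has the sign of $B(0)$, and

$$\lambda_2Z(1)a_2'(1)=-B(1),\qquad\lambda_2Z(0)a_2'(0)=B'(0)-(1-\bar U)B(0).$$

Together with Eq. (S3), these relations give Table I and prove (i).

### S3. Exchange of steepness

Take $\omega=\omega_2$. Regard $\varphi_\ell=\theta$ on the left arm and $\varphi_r=\pi-\theta$ on the right arm as functions of energy, and set $\varphi_i=0$ for $E\ge U_i$. In this variable Eq. (S1) has the same form on both arms:

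$$\frac{d\varphi_i}{dE}=\tfrac12\sin2\varphi_i-\omega\rho_i,\qquad\frac{d\ln A_i}{dE}=\sin^2\varphi_i,\qquad v_i=\omega A_i\sin\varphi_i. \tag{S5}$$

At $E=0$ we have $\varphi_\ell+\varphi_r=\pi$ and $A_\ell=A_r$.

After a reflection, assume $\rho_r\ge\rho_\ell$. Put $w=\varphi_r-\varphi_\ell$ and $z=\pi-\varphi_\ell-\varphi_r$. Since the sine is Lipschitz, there are bounded functions $\gamma_1,\gamma_2$ with

$$w'=\gamma_1w-\omega(\rho_r-\rho_\ell),\qquad z'=\gamma_2z+\omega(\rho_r+\rho_\ell).$$

Integrating the first equation downwards from $w(U_r)=0$ gives $w\ge0$. Integrating the second upwards from $z(0)=0$ gives $z>0$ for $E>0$. Both functions are at most $\pi$, so

$$\sin\varphi_r-\sin\varphi_\ell=2\sin(w/2)\sin(z/2)\ge0.$$

Equation (S5) now gives $A_r\ge A_\ell$, and hence $v_r\ge v_\ell$.

If $w\equiv0$, then $\rho_r=\rho_\ell$. The well is then symmetric and $a_2\equiv0$. Otherwise $v_r>v_\ell$ on an interval, and Eq. (S2) gives $B(\beta)>0$ for every $\beta$. In neither case is there a strong Mpemba temperature. The hypothesis is unchanged by rescaling $U$, which proves (ii).

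### S4. The speed limit

*Only one mode can be cancelled.* The argument is a case of Sturm's theorem on sums of eigenfunctions [18], which we prove directly. Let $J_n=e^{-U}f_n'$, so that $J_n'=-\lambda_ne^{-U}f_n$. The function $V=\lambda_2f_2J_3-\lambda_3f_3J_2$ vanishes at both walls and obeys

$$V'=(\lambda_2-\lambda_3)e^{-U}f_2'f_3',\qquad(f_3'/f_2')'=e^{-U}V/J_2^2 .$$

Since $V'$ changes sign exactly once, $V$ has no interior zero. Thus $f_3$ is a strictly convex or strictly concave function of $f_2$.

For $\beta\ne1$, the function $h=P_\beta/P_1-1$ is a strictly monotonic function of $U$ and has zero mean under $P_1$. Because $U$ is a single well, there are $x_1<x_2$ such that $h$ has one sign on $[x_1,x_2]$ and the opposite sign outside, with zeros allowed.

Subtract from $f_3$ the affine function of $f_2$ that agrees with it at $x_1$ and $x_2$. The difference $\chi$ has one strict sign between these points and the opposite strict sign outside. Hence $\int h\chi P_1\,dx\ne0$. This integral is a linear combination of $a_2$ and $a_3$, so they cannot both vanish.

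*The bound $\lambda_3<9\lambda_2$.* We compare a Prüfer phase with a multiple of another, an idea from Ref. [19]. Let $\theta$ and $\Theta$ solve Eq. (S1) with $\omega=\omega_2$ and $\omega=3\omega_2$, respectively. After a reflection, the node $x_0$ of $f$ satisfies $x_0\le0$. On $[-L_\ell,x_0]$ we then have $U'\le0$ and $0\le\theta\le\pi/2$. Since $3\sin2\theta-\sin6\theta=4\sin^32\theta\ge0$,

$$(3\theta)'=3\omega_2+\tfrac32U'\sin2\theta\le3\omega_2+\tfrac12U'\sin6\theta .$$

So $3\theta$ is a subsolution of the equation for $\Theta$, and $\Theta(x_0)\ge3\pi/2$.

On $[x_0,L_r]$, the function $\theta+\pi$ is a strict subsolution of the same equation, starting from $3\pi/2$. Therefore $\Theta(L_r)>\theta(L_r)+\pi=2\pi$. This means $\omega_3<3\omega_2$, which proves Eq. (7).

*Optimality.* For $K>3\pi$ and $L\ge0$, put $H=2\ln K$ and

$$U(x)=\begin{cases}-3\pi x,&-L\le x\le0,\\ Kx,&0\le x\le H/K,\\ H,&H/K\le x\le H/K+1.\end{cases} \tag{S6}$$

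We first bound the rates uniformly in $L$. The plateau has equilibrium probability at most $1/K$. Take the trial function $y=\sin[\pi(x-H/K)/2]$ on the plateau and $y=0$ elsewhere. Under $P_1$ it satisfies $\langle y'^2\rangle=(\pi/2)^2\langle y^2\rangle$. The Cauchy–Schwarz inequality gives $\langle y\rangle^2\le\langle y^2\rangle/K$. The Rayleigh principle then yields

$$\lambda_2\le\frac{(\pi/2)^2}{1-1/K}. \tag{S7}$$

Let $\vartheta=\frac12\arcsin(3\pi/K)$, and consider Eq. (S1) with $\omega\le3\pi/2$. The constant $\pi/4$ is a supersolution on the left arm, and the constant $\pi/2+\vartheta$ is a supersolution on the ramp. On the plateau the phase gains exactly $\omega$. Hence $\theta(L_r)\le\pi/2+\vartheta+\omega$, which implies $\omega_3\ge3\pi/2-\vartheta$. For every $L$,

$$\lambda_3/\lambda_2\ge(3-2\vartheta/\pi)^2(1-1/K), \tag{S8}$$

and the right side tends to 9 as $K\to\infty$.

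It remains to choose $L$ so that $a_2(\beta)=0$ at a given $T=1/\beta\ge35$. Define $\theta_0\in(0,\pi/4)$ by $\sin^2\theta_0=\beta$. Then $\sin2\theta_0=2\sqrt{\beta(1-\beta)}<1/3$. We have $\omega_2>\omega_3/3\ge\pi/2-\vartheta/3$, so for all large $K$

$$\omega_2-\tfrac{3\pi}2\sin2\theta_0\ \ge\ \eta\equiv\tfrac\pi2-\tfrac\vartheta3-\tfrac{3\pi}2\sin2\theta_0>0 .$$

On the left arm, the phase of the slow mode therefore grows at rate at least $\eta$ until it reaches $\theta_0$. It remains below $\pi/4$, because $\omega_2\le3\pi/2$ by Eq. (S7). Thus $\theta_0\le\theta\le\pi/4$ at distances larger than $d=\theta_0/\eta$ from the left wall, where $d$ does not depend on $L$.

Normalize $A(0)=1$. On $[-L+d,0]$, Eq. (S1) gives $A\ge e^{\beta U}$, and so $fe^{-\beta U}\le-1/\sqrt2$. On the rest of the left arm $f<0$. On the right arm, whose length is at most 2, we have $|f|\le A\le e^H=K^2$. Consequently

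$$Z(\beta)a_2(\beta)\le2K^2-(L-d)/\sqrt2<0\quad\text{for large }L.$$

At $L=0$ we have $U'\ge0$, so Eq. (4) gives $a_2(\beta)>0$. By continuity, $a_2(\beta)=0$ for some $L$. For this well $a_2$ does not vanish identically, since it tends to $f(0)<0$ as $\beta\to\infty$. With Eq. (S8), this completes the proof of (iii).

*Relation to vibrating strings.* In the variable $m=\int e^{-U}dx$, the function $J_n$ solves $-d^2J_n/dm^2=\lambda_ne^{2U}J_n$ with fixed ends. This is a string with a single-well density. Eigenvalue ratios of strings have been studied for both fixed and mixed end conditions [20,21], and the bound 4 is known for symmetric single-well densities [20].

Reference [22] asserts the bound 4 without symmetry. That assertion conflicts with Eq. (S8) and is incorrect, as an elementary example confirms. Take density one on a segment of unit length and density tending to zero on an adjacent segment of length $M$. The frequencies then solve $\tan\omega=-M\omega$, and the first two tend to $\pi/2$ and $3\pi/2$ as $M\to\infty$.

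*Convex wells.* For smooth $U$, the functions $e^{-U/2}f_n'$ with $n\ge2$ are the Dirichlet eigenfunctions of $-\partial_x^2+U'^2/4+U''/2$, with eigenvalues $\lambda_n$. If $U$ is convex, the potential in this operator is non-negative. For such operators on a finite interval, the ratio of the first two Dirichlet eigenvalues is at most 4 [16]. By the min–max principle, adding to $U$ a function of oscillation $\epsilon$ changes each eigenvalue by at most a factor $e^\epsilon$. Uniform approximation therefore extends $\lambda_3\le4\lambda_2$ to all convex single wells.

To approach this bound, fix $\beta\ne1$ and $\alpha\ne1$ in the piecewise linear model, and set $U_\ell=\epsilon(1-\tau)$ and $U_r=\epsilon\tau$. By Eq. (4), $B(\beta)$ is negative at $\tau=0$ and positive at $\tau=1$, so it vanishes in between. The resulting well is asymmetric, so $a_2\not\equiv0$ by Sec. S2. Comparison with the flat box gives $S\ge4e^{-2\epsilon}$.

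### S5. Wells without walls

We use two standard facts. The first is the rule of signs for Laplace transforms [17]. If a nonzero continuous function of compact support changes sign at most $N$ times, its Laplace transform has at most $N$ real zeros, counted with multiplicity.

The second is hypercontractivity [23]. If $U''\ge1/2$ on the line, the semigroup generated by $\partial_x^2-U'\partial_x$ is a contraction from $L^\nu(P_1)$ to $L^{\nu'}(P_1)$ whenever $1<\nu\le\nu'$ and $\nu'-1\le e^t(\nu-1)$. For every $\beta>0$, the ratio $P_\beta/P_1$ lies in some $L^\nu$ with $\nu>1$, so it enters $L^2$ after a finite time. The potentials below have discrete spectrum, since $U'^2/4-U''/2\to\infty$. Equation (3) therefore holds at late times.

*Prescribed temperatures.* We choose the slow mode first and recover the potential from it. Let $b$ be smooth, positive on $(1,2)$ and zero elsewhere. Let $Q$ be a monic polynomial of degree $N$, put $\psi=bQ$, and define

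$$f(x)=x+\epsilon\int_{-\infty}^x\psi,\qquad U'=\frac{f+f''}{f'},\qquad U(0)=0. \tag{S9}$$

For small $\epsilon$ we have $f'>0$ and $\sup|U''-1|=O(\epsilon)$. Moreover $U'=x$ for $x\le1$, and $U''=1$ for $x\ge2$.

By construction $f''-U'f'=-f$. The function $f$ grows linearly and has one node, so it is the slow mode and $\lambda_2=1$. Equation (4) holds because the boundary terms vanish at infinity. Since $\int U'e^{-\beta U}dx=0$,

$$B(\beta)=\epsilon\int_1^2b\,Q\,U'e^{-\beta U}dx. \tag{S10}$$

We require this integral to vanish at each $\beta_j=1/T_j$. These are $N$ equations for the $N$ free coefficients of $Q$, and they are smooth in the coefficients and in $\epsilon$.

At $\epsilon=0$ the equations are linear, with $U=x^2/2$, and their matrix is invertible. Indeed, a null vector would be a nonzero polynomial $\tilde Q$ of degree below $N$ such that $b\tilde Q$, as a function of $E=x^2/2$, has a Laplace transform with $N$ zeros. This contradicts the rule of signs. The implicit function theorem now gives a solution $Q$, with bounded coefficients, for all small $\epsilon$.

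For $\epsilon\ne0$, the substitution $E=U(x)$ makes Eq. (S10) the Laplace transform of a function with at most $N$ sign changes. The $\beta_j$ are therefore its only zeros, and they are simple. Taking $\epsilon$ small enough gives the first part of (iv).

*Polynomial potentials.* Let $U$ be the potential just constructed. Choose polynomials $Y_j$ converging to $\sqrt{U''-1/2}$ uniformly on compact sets. Define polynomials $U_j$ by $U_j''=1/2+Y_j^2$ and $U_j(0)=U_j'(0)=0$. Then $U_j\ge x^2/4$, and $U_j\to U$ together with two derivatives on compact sets.

Let $f^{(j)}$ be the increasing slow mode of $U_j$, with unit norm and rate $\lambda^{(j)}$. The trial function $x$ shows that the $\lambda^{(j)}$ are bounded. The mean of $(f^{(j)\prime})^2$ equals $\lambda^{(j)}$, so every subsequence has a further subsequence along which the rates converge and the modes converge locally uniformly.

Hypercontractivity gives $\|f^{(j)}\|_\nu\le(\nu-1)^{\lambda^{(j)}}$ for every $\nu\ge2$. Fix $\beta>0$ and take $\nu>\max(2,1/\beta)$. Hölder's inequality and $U_j\ge x^2/4$ then make the tails of $\int(f^{(j)})^2e^{-U_j}dx$ and $\int|f^{(j)}|e^{-\beta U_j}dx$ small, uniformly in $j$.

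Any limit is thus a non-decreasing solution of the eigenvalue equation for $U$, with zero mean and unit norm. It must be the normalized slow mode of $U$. Hence the overlaps $a_2^{(j)}(\beta)$ converge to $a_2(\beta)$ for every $\beta>0$.

Since $a_2$ changes sign at each prescribed temperature, $a_2^{(j)}$ changes sign in any given neighbourhood of it once $j$ is large. This proves the second part of (iv).
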